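\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RCW}{\mathrm{RCW}}
\newcommand{\DCW}{\mathrm{DCW}}
\newcommand{\RSG}{\mathrm{RSG}}
\newcommand{\DSG}{\mathrm{DSG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\Pi}
\newcommand{\nm}[1]{\|#1\|_\Pi}

\title{An Elementary Proof of Spectral Gap Solidarity\\
for Component-Wise Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

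\maketitle

\begin{abstract}
A component-wise Markov chain can visit its blocks at random or in a fixed
order. Kwon, Jones and Qin proved that, under a block-wise contraction
condition, the two scans have positive $L^2$ spectral gaps together, and they
bounded each gap in terms of the other. We give a one-page proof of both
bounds, with better constants. Every update is measured by the residual of the
corresponding Gibbs projection, after which only Pythagoras' theorem, the
triangle inequality and the Cauchy--Schwarz inequality are needed. In contrast
to the earlier proofs, the argument uses no spectral theory of the local
updates, and it applies whether or not they are reversible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many Markov chain Monte Carlo algorithms explore a multivariate distribution
$\Pi$ by changing one block of coordinates at a time. The Gibbs sampler
\cite{GS90,GG84} redraws the block from its full conditional. When this is
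impractical, the draw is replaced by a Markov step, such as
Metropolis--Hastings, that preserves the full conditional. In either case the
user must decide whether to select the blocks at random or to sweep through
them in a fixed order.

A convenient measure of convergence for a $\Pi$-invariant kernel $K$ is its
$L^2(\Pi)$ spectral gap $\eta_K:=1-\|K-\Pi\|$, where $\Pi$ also denotes the
operator $f\mapsto\Pi(f)$. A positive gap makes $\|K^n-\Pi\|$ decay
geometrically. Neither scan is always the faster one \cite{RR15}, so it is
natural to ask how far apart their gaps can be.

For Gibbs samplers, Chlebicka, {\L}atuszy\'nski and Miasojedow \cite{CLM25}
proved a solidarity principle: if one scan has a positive gap, then all do.
Gaitonde and Mossel \cite{GM24} gave polynomial comparisons in both directions.
Gibbs updates are orthogonal projections, so inequalities from the theory of
alternating projections \cite{BGM11} and from quantum information
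\cite{AAV16,Gao15,OV22} also apply to them. General updates are not
projections. For reversible updates, the random scan was compared with the
Gibbs sampler by Qin, Ju and Wang \cite{QJW25}, and solidarity was established
by Kwon, Jones and Qin \cite{KJQ26} and then sharpened by Kwon \cite{Kwon26}.

To state these results, let $d\ge2$ be the number of blocks and write
$[d]=\{1,\dots,d\}$. Let $K_j$ be the update of block $j$ and $P_j$ the Gibbs
update of that block. The random-scan and deterministic-scan component-wise
kernels are
\[
P_{\RCW}=\frac1d\sum_{j=1}^dK_j,\qquad P_{\DCW}=K_d\cdots K_1 .
\]
Taking $K_j=P_j$ gives the Gibbs kernels $P_{\RSG}$ and $P_{\DSG}$. The four
gaps are denoted by $\eta_{\RCW}$, $\eta_{\DCW}$, $\eta_{\RSG}$ and
$\eta_{\DSG}$. The block-wise contraction condition is
\begin{equation}\label{eq:contraction}
\|K_j-P_j\|\le\lambda_0<1\qquad\text{for all }j\in[d].
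\end{equation}
For reversible updates satisfying \eqref{eq:contraction}, the main results of
\cite[Theorem~1.1, Corollary~1.2 and Theorem~1.3]{KJQ26} are
\begin{equation}\label{eq:KJQ1}
\eta_{\DCW}\ge\frac{(1-\lambda_0)^2}{8(d+1)(1+\lambda_0)}\,\eta_{\RCW},
\qquad
\eta_{\DCW}\ge\frac{(1-\lambda_0)^3}{8(d+1)(1+\lambda_0)}\,\eta_{\RSG},
\end{equation}
and, for a universal constant $c>0$,
\begin{equation}\label{eq:KJQ2}
\eta_{\RCW}\ge c\,\frac{1-\lambda_0}{1+\lambda_0}\,\frac{\eta^2}{d^k\log^2d}.
\end{equation}
In \eqref{eq:KJQ2}, $k=2$ if every scan order has gap at least $\eta>0$, and
$k=4$ if $d\ge8$ and some scan order does.

We prove the following two theorems. Neither assumes that the $K_j$ are
reversible. Both hold for every scan order, since the blocks can be relabeled.

\begin{theorem}\label{thm:forward}
Under \eqref{eq:contraction},
\[
\eta_{\DCW}\;\ge\;\frac{1-\lambda_0}{(d+1)(1+\lambda_0)}\,\eta_{\RSG}
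\;\ge\;\frac{1-\lambda_0}{(d+1)(1+\lambda_0)^2}\,\eta_{\RCW}.
\]
\end{theorem}

The constants exceed those in \eqref{eq:KJQ1} by the factors
$8/(1-\lambda_0^2)$ for $\eta_{\RCW}$ and $8/(1-\lambda_0)^2$ for
$\eta_{\RSG}$. The proof is in Section~\ref{sec:forward}.

\begin{theorem}\label{thm:reverse}
Under \eqref{eq:contraction},
\[
\eta_{\RCW}\;\ge\;\frac{1-\lambda_0^2}{2}\,\eta_{\RSG}
\;\ge\;\frac{1-\lambda_0}{1+\lambda_0}\,\frac{\eta_{\DCW}^2}{2d^2}.
\]
\end{theorem}

This gives both cases of \eqref{eq:KJQ2} with $c=(\log2)^2/2$. In fact, a
single scan order suffices for $k=2$, and the logarithm is not needed. The
proof is in Section~\ref{sec:reverse}.

The two theorems show that each of $\eta_{\RCW}$ and $\eta_{\DCW}$ is positive
exactly when $\eta_{\RSG}$ is. The choice $K_j=P_j$, $\lambda_0=0$ gives the
same for $\eta_{\DSG}$, and solidarity follows.

\begin{corollary}\label{cor:solidarity}
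Under \eqref{eq:contraction}, the gaps of $P_{\RSG}$, of $P_{\RCW}$, and of
$P_{\DSG}$ and $P_{\DCW}$ in all $d!$ orders are all positive or all zero.
\end{corollary}

The proof of \eqref{eq:KJQ1} in \cite{KJQ26} rests on the spectral theory of
$K_j$. The proof of \eqref{eq:KJQ2} expands a high power of $P_{\RCW}$ into
random products, bounds every product that contains a sweep as a subsequence,
and applies coupon-collector and Hoeffding estimates. The simplest earlier
treatment that we know is \cite{Kwon26}. It derives operator inequalities for
$K_j$ from the spectral theorem. To bound $\eta_{\RCW}$, it combines these with
the Cauchy--Schwarz inequality for the Dirichlet form of $K_j$ along a sweep,
and then treats the negative spectrum of $P_{\RCW}$ separately. For reversible
updates, the resulting bound is stronger than the comparison of $\eta_{\RCW}$
with $\eta_{\DCW}$ in Theorem~\ref{thm:reverse}; see Remark~\ref{rem:linear}.

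Two observations remove these steps. First, if an update is measured by the
Gibbs residual $\nm{g-P_jg}$, then the local estimates follow from one
orthogonal decomposition (Lemma~\ref{lem:local}). Second, \eqref{eq:KJQ2} needs
no analysis of the norm lost along a sweep. It is enough that a sweep moves a
function by no more than the sum of the distances by which the individual
updates move it.

The individual devices are old. Telescoping squared norms along a sweep goes
back to Halperin \cite{Hal62}. Our proof of Theorem~\ref{thm:forward} follows
the pattern of \cite[Theorem~4.1]{BGM11}, \cite[Lemma~3.4]{CLM25} and
\cite{AAV16,GM24}. It is closest to \cite[Appendix~C]{KJQ26}, which also bounds
Gibbs residuals along a sweep, but uses a spectral lemma and the Friedrichs
angle and ends with a bound quadratic in $\eta_{\RSG}$. The comparisons between
$\eta_{\RCW}$ and $\eta_{\RSG}$ are known for reversible updates, with
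$1-\lambda_0$ in place of $(1-\lambda_0^2)/2$; see \cite{QJW25} and
\cite[Lemma~3.3]{KJQ26}. The second observation is the standard fact that a
vector nearly fixed by several contractions is nearly fixed by their product.
None of these results is assumed below.

\section{Notation and problem setup}\label{sec:notation}

Let $\Pi$ be a Borel probability measure on a product
$\X=\X_1\times\dots\times\X_d$ of Polish spaces. Write $x_{-j}=(x_i)_{i\ne j}$,
and let $\Pi_j(\cdot\mid x_{-j})$ be the full conditional of block $j$. The
real Hilbert space $L^2(\Pi)$ has inner product $\ip{\cdot}{\cdot}$ and norm
$\nm{\cdot}$, and $\|\cdot\|$ is the operator norm. Let $K_{j,x_{-j}}$ be a
Markov kernel on $\X_j$, jointly measurable in $(x_j,x_{-j})$, that leaves
$\Pi_j(\cdot\mid x_{-j})$ invariant. The component-wise and Gibbs updates are
\[
(K_jg)(x)=\int g(y_j,x_{-j})\,K_{j,x_{-j}}(x_j,\df y_j),\qquad
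(P_jg)(x)=\int g(y_j,x_{-j})\,\Pi_j(\df y_j\mid x_{-j}).
\]
The following standard facts are checked in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:basic}
The operator $P_j$ is the orthogonal projection onto the functions of $x_{-j}$.
The kernel $K_j$ preserves $\Pi$, has $\|K_j\|\le1$, and satisfies
$K_jP_j=P_jK_j=P_j$.
\end{lemma}

Let $\U=\{f\in L^2(\Pi):\Pi(f)=0,\ \nm{f}=1\}$. If $\U$ is empty, all gaps
equal one and the theorems are trivial, so assume it is not. For a
$\Pi$-invariant kernel $K$ we have $K-\Pi=K(I-\Pi)$, and hence
\begin{equation}\label{eq:gap}
\eta_K=\inf_{f\in\U}\bigl(1-\nm{Kf}\bigr).
\end{equation}
For $f\in\U$, define the mean squared Gibbs residual
\[
\E(f):=\frac1d\sum_{j=1}^d\nm{f-P_jf}^2=1-\ip{f}{P_{\RSG}f}.
\]
As an average of orthogonal projections, $P_{\RSG}$ is self-adjoint and
positive semidefinite. Its norm on the mean-zero functions is therefore the
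supremum of its quadratic form over $\U$, that is,
\begin{equation}\label{eq:rayleigh}
\eta_{\RSG}=\inf_{f\in\U}\E(f).
\end{equation}

The contraction condition enters only through the next lemma.

\begin{lemma}\label{lem:local}
Assume \eqref{eq:contraction}. For $g\in L^2(\Pi)$ and $j\in[d]$, put
$r=\nm{g-P_jg}$. Then
\begin{align}
\nm{g-K_jg}&\le(1+\lambda_0)\,r,\label{eq:move}\\
\ip{g}{g-K_jg}&\le(1+\lambda_0)\,r^2,\label{eq:form}\\
\nm{g}^2-\nm{K_jg}^2&\ge(1-\lambda_0^2)\,r^2.\label{eq:loss}
\end{align}
\end{lemma}

\begin{proof}
Write $g=P_jg+h$. By Lemma~\ref{lem:basic}, $K_jg=P_jg+K_jh$ and
$P_jK_jh=P_jh=0$, so $h$ and $K_jh$ are both orthogonal to $P_jg$. The three
left sides therefore equal
\[
\nm{h-K_jh},\qquad \ip{h}{h-K_jh},\qquad \nm{h}^2-\nm{K_jh}^2 .
\]
The bounds follow from $\nm{h}=r$ and
$\nm{K_jh}=\nm{(K_j-P_j)h}\le\lambda_0r$.
\end{proof}

\section{Between the random-scan chain and the deterministic-scan chain}
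\label{sec:between}

In this section we compare $1-\nm{P_{\DCW}f}$ and $1-\nm{P_{\RCW}f}$ with
$\E(f)$ for a fixed $f\in\U$. Put $u_0=f$ and $u_j=K_ju_{j-1}$ for $j\in[d]$,
so that $u_d=P_{\DCW}f$. We use twice that $1-t^2\le2(1-t)$ for real $t$.

\subsection{From the random-scan chain to the deterministic-scan chain}
\label{sec:forward}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Let $r_j=\nm{u_{j-1}-P_ju_{j-1}}$. Summing \eqref{eq:loss} along the sweep
gives
\begin{equation}\label{eq:telescope}
(1-\lambda_0^2)\sum_{j=1}^dr_j^2\le1-\nm{u_d}^2\le2\bigl(1-\nm{u_d}\bigr).
\end{equation}
Since $\|I-P_j\|\le1$, and $\nm{u_{i-1}-u_i}\le(1+\lambda_0)r_i$ by
\eqref{eq:move},
\[
\nm{f-P_jf}\le r_j+\nm{f-u_{j-1}}
\le(1+\lambda_0)\sum_{i=1}^jr_i
\le(1+\lambda_0)\Bigl(j\sum_{i=1}^dr_i^2\Bigr)^{1/2}.
\]
Square, average over $j\in[d]$, and apply \eqref{eq:telescope} to obtain
\[
\E(f)\le\frac{(d+1)(1+\lambda_0)}{1-\lambda_0}\,\bigl(1-\nm{P_{\DCW}f}\bigr).
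\]
For the random scan, \eqref{eq:form} gives
\[
1-\nm{P_{\RCW}f}\le1-\ip{f}{P_{\RCW}f}
=\frac1d\sum_{j=1}^d\ip{f}{f-K_jf}\le(1+\lambda_0)\,\E(f).
\]
By \eqref{eq:gap} and \eqref{eq:rayleigh}, taking infima over $f\in\U$ in the
last two displays yields the two inequalities of the theorem.
\end{proof}

\subsection{From the deterministic-scan chain to the random-scan chain}
\label{sec:reverse}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
By the triangle inequality and \eqref{eq:loss},
\[
1-\nm{P_{\RCW}f}\ge\frac1d\sum_{j=1}^d\bigl(1-\nm{K_jf}\bigr)
\ge\frac1{2d}\sum_{j=1}^d\bigl(1-\nm{K_jf}^2\bigr)
\ge\frac{1-\lambda_0^2}{2}\,\E(f).
\]
For the sweep, $f-u_j=(f-K_jf)+K_j(f-u_{j-1})$ and $\|K_j\|\le1$. Induction on
$j$, then \eqref{eq:move} and the Cauchy--Schwarz inequality, give
\[
1-\nm{P_{\DCW}f}\le\nm{f-u_d}\le\sum_{j=1}^d\nm{f-K_jf}
\le(1+\lambda_0)\,d\,\E(f)^{1/2}.
\]
Taking infima over $f\in\U$ yields
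$\eta_{\RCW}\ge\frac12(1-\lambda_0^2)\,\eta_{\RSG}$ and
$\eta_{\RSG}\ge\eta_{\DCW}^2/\{(1+\lambda_0)d\}^2$, which are the two
inequalities of the theorem.
\end{proof}

This completes the proof of the solidarity theorem. The two remarks below are
not needed for it, and relate the bounds to those of \cite{Kwon26}.

\begin{remark}
For reversible updates, \cite[Theorem~1.2]{Kwon26} bounds $\eta_{\DCW}$ below
by $\eta_{\RCW}$ times $(1-\lambda_0)/[2\{2/d+(1+\lambda_0)^2(d-1)\}]$. The
constant in Theorem~\ref{thm:forward} is larger whenever $d\ge3$. Its order
cannot be improved. The example in \cite[Proposition~4.2]{Kwon26} has
$\eta_{\RCW}=(1+\lambda_0)/(2d)$ and
$\eta_{\DCW}\sim\pi^2(1-\lambda_0)/\{(1+\lambda_0)d^2\}$ as $d\to\infty$, so
there our bound is off by a factor tending to $2\pi^2$.
\end{remark}

\begin{remark}\label{rem:linear}
For reversible updates, \cite[Theorem~1.1]{Kwon26} gives the linear bound
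$\eta_{\RCW}\ge(1-\lambda_0)\eta_{\DCW}/(2d)$. The pairing used there and in
\cite{OV22} can also be carried out with Gibbs residuals. Let
$\ell=1-\nm{u_d}$. Since $P_j(u_{j-1}-u_j)=0$, the bounds \eqref{eq:move} and
\eqref{eq:telescope} give
\[
\ell\le\ip{f}{f-u_d}=\sum_{j=1}^d\ip{f-P_jf}{u_{j-1}-u_j}
\le(1+\lambda_0)\bigl(d\,\E(f)\bigr)^{1/2}
\Bigl(\frac{2\ell}{1-\lambda_0^2}\Bigr)^{1/2}.
\]
Thus $\ell\le2d\,\E(f)(1+\lambda_0)/(1-\lambda_0)$. Taking infima and using the
first inequality of Theorem~\ref{thm:reverse}, we find
\[
\eta_{\RCW}\ge\frac{(1-\lambda_0)^2}{4d}\,\eta_{\DCW}.
\]
This is weaker than Kwon's bound by the factor $(1-\lambda_0)/2$, but it does
not require reversibility.
\end{remark}

\section{Final Remarks}\label{sec:final}

Both directions of the solidarity theorem were obtained by comparing each scan
with one quantity, the mean squared Gibbs residual. Only the identities
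$K_jP_j=P_jK_j=P_j$ and condition \eqref{eq:contraction} were used. The
results therefore cover nonreversible block updates, such as a composition of
several moves within one block, whenever \eqref{eq:contraction} holds. We do
not know whether the factor $(1-\lambda_0)^2$ in Remark~\ref{rem:linear} can be
replaced by a constant multiple of $1-\lambda_0$ for such updates.

\begin{thebibliography}{99}

\bibitem{AAV16}
A.~Anshu, I.~Arad and T.~Vidick.
Simple proof of the detectability lemma and spectral gap amplification.
\emph{Physical Review B}, 93:205142, 2016. arXiv:1602.01210.

\bibitem{BGM11}
C.~Badea, S.~Grivaux and V.~M\"uller.
The rate of convergence in the method of alternating projections.
\emph{Algebra i Analiz}, 23, 2011. arXiv:1006.2047.

\bibitem{CLM25}
I.~Chlebicka, K.~{\L}atuszy\'nski and B.~Miasojedow.
Solidarity of Gibbs samplers: the spectral gap.
\emph{Annals of Applied Probability}, 35, 2025. arXiv:2304.02109.

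\bibitem{GM24}
J.~Gaitonde and E.~Mossel.
Comparison theorems for the mixing times of systematic and random scan
dynamics. arXiv:2410.11136, 2024.

\bibitem{Gao15}
J.~Gao.
Quantum union bounds for sequential projective measurements.
\emph{Physical Review A}, 92:052331, 2015.

\bibitem{GS90}
A.~E. Gelfand and A.~F.~M. Smith.
Sampling-based approaches to calculating marginal densities.
\emph{Journal of the American Statistical Association}, 85:398--409, 1990.

\bibitem{GG84}
S.~Geman and D.~Geman.
Stochastic relaxation, Gibbs distributions, and the Bayesian restoration of
images. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence},
6:721--741, 1984.

\bibitem{Hal62}
I.~Halperin.
The product of projection operators.
\emph{Acta Scientiarum Mathematicarum (Szeged)}, 23:96--99, 1962.

\bibitem{Kwon26}
Y.~Kwon.
Cost comparisons for random and deterministic scans in component-wise Markov
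chains. arXiv:2610.01121, 2026.

\bibitem{KJQ26}
Y.~Kwon, G.~Jones and Q.~Qin.
Solidarity of spectral gaps for component-wise Markov chains.
arXiv:2604.23229, 2026.

\bibitem{OV22}
R.~O'Donnell and R.~Venkateswaran.
The quantum union bound made easy.
In \emph{Symposium on Simplicity in Algorithms}, 2022. arXiv:2103.07827.

\bibitem{QJW25}
Q.~Qin, N.~Ju and G.~Wang.
Spectral gap bounds for reversible hybrid Gibbs chains.
\emph{Annals of Statistics}, 53, 2025.

\bibitem{RR15}
G.~O. Roberts and J.~S. Rosenthal.
Surprising convergence properties of some simple Gibbs samplers under various
scans. \emph{International Journal of Statistics and Probability}, 5, 2015.

\end{thebibliography}

\appendix

\section{Proofs in Section 2}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The operator $P_j$ is conditional expectation given $x_{-j}$, which is the
stated projection. Let $g$ be bounded and measurable. The function $P_jg$
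depends only on $x_{-j}$, which $K_j$ does not change, so $K_jP_jg=P_jg$.
Invariance of the full conditional gives
\[
(P_jK_jg)(x)=\iint g(y_j,x_{-j})\,K_{j,x_{-j}}(z_j,\df y_j)\,
\Pi_j(\df z_j\mid x_{-j})=(P_jg)(x).
\]
Integrating against $\Pi$ shows that $\Pi(K_jg)=\Pi(g)$. Jensen's inequality
then gives $\nm{K_jg}^2\le\Pi(K_j(g^2))=\nm{g}^2$, and all the statements
extend to $L^2(\Pi)$ by density.
\end{proof}

\end{document}
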